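\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\A{{\bf A}}
\def\E{{\bf E}}
\def\x{{\bf x}}
\def\k{{\bf k}}
\def\q{{\bf q}}
\def\p{{\bf p}}
\def\e{{\bf e}}
\def\Tr{{\rm Tr}\,}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\bf THE LOW LYING GLUEBALL SPECTRUM\\ BEYOND TWO QUASIGLUONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

Lower bounds are derived for all Fock sectors of the number conserving
quasigluon Hamiltonian in Coulomb gauge, with transverse polarizations and
full color mixing, for any $SU(N_c)$. The $n$-gluon problem is bounded by the
radial equation of the scalar glueball at a reduced coupling. If the
quasigluon kinetic energy is nonnegative, the two-gluon $0^{++}$ is the
lightest excitation, and for $SU(3)$ all states with more gluons lie above
$40/29$ of its mass and all $C=-$ states above $100/67$ of its mass. The bound
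is saturated for even $n$ at large $N_c$. For Cornell type potentials the
two-gluon ground states are also ordered to all spins.

\newpage

{\it Introduction.} Quenched glueball masses are now well determined on the
lattice~\cite{AT}, and the lightest of them are reproduced by functional
methods~\cite{HFS} (see Ref.~\cite{rev} for a review). Their usual
interpretation is that the light states contain two constituent gluons.
Szczepaniak and Swanson~\cite{SS} made this picture quantitative by solving
the Coulomb gauge equation for two quasigluons with $J\le4$. Such a
computation gives the whole low lying spectrum only if the omitted states,
those with more gluons or higher spin, are heavier. Counting gluon masses does
not decide this. Four quasigluons of $600$ MeV weigh less than the tensor
glueball of Ref.~\cite{SS}.

Three-gluon states have since been studied with trial wave
functions~\cite{LBC,CM}, which bound masses from above. Whether the attraction
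between two glueballs can erode the mass gap was recently examined in a second
order multipole expansion~\cite{CL}. West argued from Euclidean correlators
that the scalar is the lightest glueball~\cite{West}; the vacuum term which
complicates such arguments is discussed by Nussinov and Lampert~\cite{NL}. The
closest earlier result is in Sec.~15 of the latter work, where the baryon-meson
inequality is carried over to gluons bound by a pair potential, giving a mass
ratio of at least $3/2$ between three and two gluons. Inequalities of this
Hall-Post type~\cite{RVV} split the Hamiltonian into two-body problems. Two
obstacles arise here. A pair inside a larger state is moving, while the
quasigluon interaction depends on momenta and polarizations and is not boost
invariant. More seriously, for four or more gluons the color factors are
noncommuting matrices with eigenvalues of both signs, so that the individual
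pair terms can be anticonfining.

We overcome both obstacles and bound every Fock sector at finite $N_c$. The
starting point is the leading Hamiltonian of Refs.~\cite{SS,ss7},
\begin{equation}
H_0=\frac12\int d\x\,\left[\E^2+(\nabla\times\A)^2+\mu^2\A^2\right]
+\frac12\int_p V(p)\,\rho^a(\p)^\dagger\rho^a(\p),
\end{equation}
where $\int_p=\int d^3p/(2\pi)^3$, $\rho^a=-f^{abc}\E^b\cdot\A^c$, and $\mu^2$
is a possible mass counterterm. We assume that $V\ge0$ and
$\int_p p^2V<\infty$. This admits linear confinement, $V\sim p^{-4}$, and a
Coulomb tail with an arbitrary ultraviolet regulator. The frequency
$\omega(k)$ which defines the quasigluon basis may be any Lipschitz function
with a positive lower bound.

In this basis $\rho(\p)=\rho_0(\p)+\rho_-(\p)+\rho_-(-\p)^\dagger$, where
$\rho_-$ annihilates a pair and $\rho_0^a(\p)=\sum_iT_i^a(F_\p)_i$ scatters
one gluon. The $T^a$ are adjoint generators, and $F_\p=F_{-\p}^\dagger$ acts
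on transverse one-gluon wave functions as
\begin{equation}
(F_\p{\bf u})(\k)=\chi(k,q)\,(1-\hat\k\hat\k)\,{\bf u}(\q),\qquad
\chi=\frac{\omega(k)+\omega(q)}{2\sqrt{\omega(k)\omega(q)}},\qquad \q=\k-\p .
\end{equation}
The vertex in $\rho_-$ has the difference of the frequencies in place of their
sum, so its square is $\chi^2-1=O(p^2)$. We retain all terms which conserve
quasigluon number, commute $\rho_-$ to the right, and drop the vacuum energy.
The result is
\begin{align}
H&=\sum_i\eps(k_i)+\frac12\int_pV\rho_0^{a\dagger}\rho_0^a
+\int_pV\rho_-^{a\dagger}\rho_-^a,\label{H}\\
\eps(k)&=\frac{\omega^2+k^2+\mu^2}{2\omega}
+\frac{N_c}{4}\int_qV(\k-\q)(1+x^2)(\chi^2-1),\label{eps}
\end{align}
with $x=\hat\k\cdot\hat\q$. The last term of Eq.~(\ref{H}) is nonnegative and
vanishes on two-gluon singlets. We call $\eps$ the kinetic energy and set
$\eps_0=\inf\eps$. Note that $\eps_0\ge0$ whenever $\mu^2\ge-\inf\omega^2$,
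and in particular when there is no counterterm. Our arguments do not use the
form of $\eps$, so they also cover constituent models in which a local
potential is projected on transverse gluons ($\chi=1$, $\rho_-=0$).

\medskip
{\it Fock Sectors and the Scalar Glueball.} For a real radial function with
$\int_k\psi^2=1$ define
\begin{align}
{\cal E}_c[\psi]&=2\int_k\eps\,\psi^2+c\,D_V[\psi],\nonumber\\
D_V[\psi]&=\frac{N_c}{2}\int_k\int_qV(\k-\q)\,W\,[\psi(k)-\psi(q)]^2,
\qquad W=\chi^2\,\frac{1+x^2}{2},\label{Ec}
\end{align}
and let $M(c)=\inf{\cal E}_c$. If $\omega$ solves the gap equation,
\[
\omega(k)^2=k^2+\mu^2+\frac{N_c}{4}\int_qV(1+x^2)\,
\frac{\omega(q)^2-\omega(k)^2}{\omega(q)},
\]
then $\eps=\omega+\frac{N_c}{4}\int_qV(1+x^2)[\omega(k)/\omega(q)-\chi^2]$, and
${\cal E}_1$ is precisely the $0^{++}$ functional of Ref.~\cite{SS}. Thus
$M\equiv M(1)$ is the scalar glueball mass.

Let $M_n$ be the infimum of $\langle H\rangle$ over normalized $n$-gluon color
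singlets, with no restriction on spin or total momentum. Our main result is
\begin{equation}
M_n\ \ge\ \frac n2\,M(c_n)\ \ge\ \frac n2\,c_nM+n(1-c_n)\,\eps_0,
\qquad c_n=\frac{1}{1+\nu_n},\label{main}
\end{equation}
for all $n\ge2$ and $N_c\ge2$, where
\begin{equation}
\nu_n=\frac{(n-2)\,N_c^2}{(N_c+2)(N_c^2-1)}.\label{nu}
\end{equation}
For $n=3$, and for the $C=-$ states with $n=4$, one may instead set $\nu_n=0$.

Equation~(\ref{main}) applies to rest frame masses, which we define by the
Rayleigh-Ritz principle on Lipschitz wave functions of compact support away
from $\k_i=0$. Indeed, such a function can be extended to small total momentum
and multiplied by a narrow wave packet. Since $\rho_0(\p)$ is $O(p)$ on these
singlets, the energy converges to its rest frame value by dominated
convergence. The same class suffices in Eq.~(\ref{Ec}), by truncation and
mollification, because $\frac12\le W\le1+O(p^2)$. In particular
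Eq.~(\ref{main}) gives $M_2=M$.

The derivation has four steps. We bound the total color repulsion felt by one
gluon, deduce an {\it upper} bound on color charge fluctuations, invert it with
the uncertainty relation, and finally reduce the result to the gluon momentum
density. The inversion is what preserves the infrared cancellation in color
singlets.

\medskip
(i) {\it Color.} Let $w_{ij}=-T_i^aT_j^a/N_c$. On singlets
\begin{equation}
\sum_{j=2}^nw_{1j}=1.\label{sum}
\end{equation}
The Casimir of two gluons takes values among $0$, $N_c$, $2N_c-2$, $2N_c$ and
$2N_c+2$, for which $w=1$, $\frac12$, $1/N_c$, $0$ and $-1/N_c$. Split
$w=w^+-w^-$ into its positive and negative parts. Then $N_cw^-$ is the
projector on the last representation, the ${\bf 27}$ of $SU(3)$. If $\Pi_j$
projects the pair $(1j)$ on the singlet, inspection of the five eigenvalues
shows that
\begin{equation}
2w_{1j}\le1+\Pi_j-(N_c+2)\,w^-_{1j}.\label{pair}
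\end{equation}
With $d=N_c^2-1$ one has $\Pi_j\Pi_l\Pi_j=\Pi_j/d^2$ for $j\ne l$. The operator
$\sum_j\Pi_j$ has the same norm as the block matrix $(\Pi_j\Pi_l)$, and this is
at most $1+(n-2)/d$. Summing Eq.~(\ref{pair}) over $j$ and using
Eq.~(\ref{sum}) gives
\begin{equation}
\sum_{j=2}^nw^-_{1j}\le\frac{(n-2)(1+1/d)}{N_c+2}=\nu_n\label{rep}
\end{equation}
on singlets.

For $n=3$ each pair is in the adjoint representation, so $w^-=0$. For $n=4$,
Schur's lemma shows that only one singlet has the pair $(1j)$ in the repulsive
representation, and its color tensor is the projector $N_cw^-$ itself. Charge
conjugation acts on color as an orthogonal automorphism of the Lie algebra. It
commutes with $w$, so this tensor has $C=+$. Hence $w^-=0$ on four-gluon
singlets with $C=-$.

\medskip
(ii) {\it Charge fluctuations.} Fix a normalized Bose symmetric singlet $\Psi$.
Let $\gamma$ be its one-gluon density matrix in momentum and polarization, with
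$\Tr\gamma=1$. For a bounded Hermitian operator $G$ acting on these variables
define
\begin{align}
Q(G)&=\frac{1}{nN_c}\sum_a\Big\|\sum_iT_i^aG_i\Psi\Big\|^2,\nonumber\\
S(G)&=\Tr\gamma G^2,\qquad X_\gamma(G)=\Tr\sqrt\gamma\,G\sqrt\gamma\,G.
\end{align}
We use the theorem of Wigner, Yanase and Lieb~\cite{WYL}, which states that
$X_\gamma(G)$ is a concave function of the positive trace class operator
$\gamma$. It is also nonnegative and homogeneous of degree one. Therefore
$X_{\gamma+\gamma'}\ge X_\gamma+X_{\gamma'}$, and $X_\gamma$ increases with
$\gamma$.

A two-gluon vector with Schmidt decomposition
$\phi=\sum_r\sigma_r\,u_r\otimes v_r$ and one-gluon marginals
$\gamma_1,\gamma_2$ obeys
\[
|\langle\phi|G\otimes G|\phi\rangle|
=\Big|\sum_{rs}\sigma_r\sigma_s\langle u_r|G|u_s\rangle
\langle v_r|G|v_s\rangle\Big|
\le\tfrac12\left[X_{\gamma_1}(G)+X_{\gamma_2}(G)\right].
\]
This is the reflection positivity inequality of Kennedy, Lieb and
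Shastry~\cite{KLS}. If $\Gamma\ge0$ is a two-gluon operator whose marginals
both equal $\gamma'$, we apply it to each eigenvector and use superadditivity
to obtain
\begin{equation}
|\Tr\Gamma\,(G\otimes G)|\le X_{\gamma'}(G).\label{mixed}
\end{equation}

Now define $\Gamma^\pm$ by
$\Tr\Gamma^\pm(A\otimes B)=(n-1)\langle w_{12}^\pm A_1B_2\rangle$. These
operators are positive, because $w^\pm\ge0$ acts only on color, and they are
symmetric under exchange. Their marginals obey
$\Tr\gamma^\pm A=\langle A_1\sum_jw^\pm_{1j}\rangle$. For $A\ge0$ the vector
$A_1^{1/2}\Psi$ is a singlet with the same charge conjugation as $\Psi$, so
Eqs.~(\ref{sum}) and (\ref{rep}) give
$\gamma^++\gamma^-\le(1+2\nu_n)\gamma$. Expanding the square in $Q$ gives
$Q=S-\Tr(\Gamma^+-\Gamma^-)(G\otimes G)$. Equation~(\ref{mixed}) then yields
\begin{equation}
|Q(G)-S(G)|\le X_{\gamma^+}(G)+X_{\gamma^-}(G)\le(1+2\nu_n)X_\gamma(G).
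\label{two}
\end{equation}

\medskip
(iii) {\it Inversion.} For $\nu_n>0$ the lower bound in Eq.~(\ref{two}) cannot
be integrated against a confining potential, since it tends to $-2\nu_n$ as
$G\to1$. We use the upper bound instead. Let $\lambda_r$ be the eigenvalues of
$\sqrt\gamma$. In its eigenbasis
\begin{equation}
S(G)\pm X_\gamma(G)=\frac12\sum_{rs}|G_{rs}|^2(\lambda_r\pm\lambda_s)^2 .
\end{equation}
Hence $X_\gamma\le S$, and Eq.~(\ref{two}) implies
$Q\le(1+\nu_n)(S+X_\gamma)$.

For two Hermitian operators $F$ and $G$,
\[
\sum_a\Big[\sum_iT_i^aF_i,\ \sum_jT_j^aG_j\Big]=N_c\sum_i[F,G]_i ,
\]
and the Schwarz inequality gives
\begin{equation}
|\Tr\gamma[F,G]|^2\le4\,Q(F)\,Q(G).\label{unc}
\end{equation}
(Uncertainty relations were used to bound many-body fluctuations in
Ref.~\cite{PS}.) Given $F$, choose
\[
G_{rs}=iF_{rs}\,\frac{\lambda_r-\lambda_s}{\lambda_r+\lambda_s}
\]
for $r,s\le R$ with $\lambda_r+\lambda_s>0$, and $G_{rs}=0$ otherwise. This
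operator is Hermitian and of finite rank. With
$I_R=\frac12\sum_{r,s\le R}|F_{rs}|^2(\lambda_r-\lambda_s)^2$ we have
\[
\Tr\gamma[F,G]=\sum_{rs}(\lambda_r^2-\lambda_s^2)F_{rs}G_{sr}=-2iI_R,
\qquad S(G)+X_\gamma(G)=I_R .
\]
Equation~(\ref{unc}) becomes $I_R^2\le(1+\nu_n)I_R\,Q(F)$. Letting
$R\to\infty$,
\begin{equation}
Q(F)\ge c_n\left[S(F)-X_\gamma(F)\right].\label{key}
\end{equation}
The bracket is the Wigner-Yanase skew information of $\gamma$. Like $Q$, it
vanishes at $F=1$.

\medskip
(iv) {\it Reduction to the radial equation.} Write $F_\p=F'+iF''$ with $F'$ and
$F''$ Hermitian. The average of $\sum_a\|\rho_0^a(\pm\p)\Psi\|^2$ over the two
signs is $nN_c[Q(F')+Q(F'')]$. Dropping the last term of Eq.~(\ref{H}) and
using Eq.~(\ref{key}),
\begin{equation}
\langle H\rangle\ge n\,\Tr\gamma\eps+\frac{nN_cc_n}{2}\int_pV\,(S_\p-X_\p),
\label{HS}
\end{equation}
where $S_\p=\frac12\Tr\gamma\{F_\p,F_\p^\dagger\}$ and
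$X_\p=\Tr\sqrt\gamma F_\p^\dagger\sqrt\gamma F_\p$. The integrand is
nonnegative. We restrict it to $p>\delta$, so that its two terms are separately
integrable.

Let $P(\k,\e)=\e\cdot\gamma(\k,\k)\,\e$ be the probability density for momentum
$\k$ and linear polarization $\e$. Its average over rigid rotations of
$(\k,\e)$ will be written $\psi(k)^2/2$, with $\psi\ge0$. Then
$\int_k\psi^2=1$ and $\Tr\gamma\eps=\int_k\eps\psi^2$. Using the square root of
a density as a trial function is the idea of Ref.~\cite{HO}.

Fix $\p$. At $\q$ and at $\k=\q+\p$ choose polarizations $\e_\alpha$ and
$\e'_\alpha$ which are normal to the plane of $\k$ and $\q$ for $\alpha=1$ and
lie in it for $\alpha=2$. Then $F_\p$ maps $\e_\alpha$ to
$s_\alpha(\q)\e'_\alpha$, with $s_1=\chi$ and $s_2=\chi x$. If $B$ and $B'$ are
the kernels of $\sqrt\gamma$ in the two bases,
\[
X_\p=\sum_{\alpha\beta}\int_q\int_{q'}s_\alpha(\q)s_\beta(\q')\,
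B^*_{\alpha\beta}(\q,\q')\,B'_{\alpha\beta}(\q+\p,\q'+\p).
\]
We bound $|s_\alpha s_\beta|$ by $(s_\alpha^2+s_\beta^2)/2$. The two terms
contribute equally because the kernels are Hermitian. The Schwarz inequality in
$(\beta,\q')$ then gives
\[
X_\p\le\sum_\alpha\int_qs_\alpha^2\,
\sqrt{P(\q,\e_\alpha)\,P(\k,\e'_\alpha)} .
\]
After integration over $\p$ with weight $V$, the integrand may be averaged over
rigid rotations of $(\k,\q)$. The average of the square root is at most
$\psi(k)\psi(q)/2$, again by the Schwarz inequality. The same average applies
to $\Tr\gamma F_\p^\dagger F_\p=\sum_\alpha\int_qs_\alpha^2P(\q,\e_\alpha)$.
Since $s_1^2+s_2^2=2W$,
\begin{equation}
\int_pVX_\p\le\int_k\int_qVW\psi(k)\psi(q),\qquad
\int_pVS_\p=\int_k\int_qVW\psi(k)^2 .\label{red}
\end{equation}
Inserting this in Eq.~(\ref{HS}), symmetrizing in $\k$ and $\q$, and letting
$\delta\to0$ by monotone convergence gives
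$\langle H\rangle\ge\frac n2{\cal E}_{c_n}[\psi]$. Finally,
${\cal E}_c=c\,{\cal E}_1+2(1-c)\int_k\eps\psi^2$. This proves
Eq.~(\ref{main}).

\medskip
When the regulator on a Coulomb tail is removed, the self energy in $D_V$
diverges and is compensated by a negative $\eps$. Equation~(\ref{main}) then
remains useful only if $\nu_n=0$. For the other sectors we split $V=V_<+V_>$ at
any fixed momentum, and use Eq.~(\ref{key}) for $V_<$ and the lower bound of
Eq.~(\ref{two}) for $V_>$. Equation~(\ref{red}) now gives
\begin{equation}
M_n\ge\frac n2\inf_\psi\Big\{{\cal E}_1[\psi]-(1-c_n)D_{V_<}[\psi]
-2\nu_nN_c\int_k\int_qV_>W\psi(k)\psi(q)\Big\}.\label{split}
\end{equation}
Neither correction contains the ultraviolet self energy, and both have
coefficients of order $n/N_c$.

\medskip
{\it Saturation of the Bound.} For even $n$, place $n/2$ smooth scalar glueball
wave packets far apart. At each $\p$ the terms of Eq.~(\ref{H}) which connect
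different packets vanish in the limit, and the integrands are dominated by a
multiple of $p^2V$. Therefore $M_n\le nM/2$. If $N_c\to\infty$ with $N_cV$,
$\omega$ and $\mu$ fixed, then $M$ and $\eps_0$ do not change and $c_n\to1$.
Equation~(\ref{main}) thus determines the bottom of every even sector,
\begin{equation}
\lim_{N_c\to\infty}M_n=\frac n2\,M\qquad(n\ \mbox{even}),\label{largeN}
\end{equation}
whatever the sign of $\eps_0$.

At fixed $N_c$ and large $n$ the right side of Eq.~(\ref{main}) approaches
$\eps_0$ per gluon. This cannot be improved in general, because for $\chi=1$
\begin{equation}
\inf_nM_n/n=\eps_0 .\label{dense}
\end{equation}
To see this, take an orthonormal basis of real transverse fields which are
smooth and compactly supported in $\k\ne0$, the first having kinetic energy
below $\eps_0+\delta$. Let $\sqrt\gamma$ be diagonal in this basis with all
$\lambda_r>0$. The skew information is convex in $\gamma$. Hence if the
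$\lambda_r$ fall fast enough, $\Tr\gamma\eps<\eps_0+2\delta$ and
$\int_pV(S_\p-X_\p)<\infty$. Consider the singlet
\[
\exp\Big(\frac12\sum_{r,a}\tanh\theta_r\,
\alpha_r^{a\dagger}\alpha_r^{a\dagger}\Big)|0\rangle,
\qquad\sinh\theta_r=\sqrt L\,\lambda_r ,
\]
where $\alpha^\dagger$ creates a quasigluon. Its mean gluon number is $Ld$ and
its kinetic energy is $Ld\,\Tr\gamma\eps$. The operators $F'$ and $F''$ are
real and symmetric, so a Bogoliubov transformation gives the potential energy
\[
\frac{N_cd}{4}\int_pV\sum_{rs}\left(F_{rs}'^2+F_{rs}''^2\right)
\sinh^2(\theta_r-\theta_s).
\]
Each $\sinh^2(\theta_r-\theta_s)$ is at most $L(\lambda_r-\lambda_s)^2$ and has
a finite limit as $L\to\infty$. By dominated convergence the potential energy
is $o(L)$. Since $H$ conserves $n$, Eq.~(\ref{dense}) follows. In these models
$\eps_0\ge0$ is therefore exactly the condition for $H$ to be bounded below.

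\medskip
{\it Higher Spins.} It remains to control the two-gluon channels of high spin.
Here we assume in addition that $V(p)=\int dm(t)\,e^{-tp^2}$ with a positive
measure $m$ on $t>0$. The Cornell potential $8\pi\sigma/p^4+4\pi\alpha_s/p^2$
with a Gaussian regulator has this form. We show that, for every $\omega$, the
lowest two-gluon masses obey
\begin{equation}
0^{++}\le\{0^{-+},\,2^{++}\}\le2^{-+}\le3^{++}\le4^{++}\le4^{-+}
\le5^{++}\le6^{++}\le6^{-+}\le\cdots\label{chain}
\end{equation}

The energy functionals of Ref.~\cite{SS} consist of a diagonal term common to
all channels and the exchange term
\[
-N_c\int\frac{k^2dk}{(2\pi)^3}\frac{q^2dq}{(2\pi)^3}\,
\chi^2\,\psi^\dagger(q)K(q,k)\psi(k).
\]
With $V_L=2\pi\int_{-1}^1dx\,VP_L(x)$, the kernels given there are
\begin{align*}
K(J^-)&=\frac{JV_{J-1}+(J+1)V_{J+1}}{2J+1} &&(J\ \mbox{even}),\\
K(J^+)&=\frac{(J+2)V_{J-1}+(J-1)V_{J+1}}{2J+1} &&(J\ge3\ \mbox{odd}).
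\end{align*}
For even $J\ge2$ and positive parity, $\psi$ has two components. Writing
$j=J(J+1)$,
\begin{align*}
K_{11}&=V_J+J(J-1)\Delta_-+(J+1)(J+2)\Delta_+,\\
K_{22}&=V_J+(J+1)(J+2)\Delta_-+J(J-1)\Delta_+,\\
K_{12}&=K_{21}=\sqrt{j(j-2)}\,(\Delta_-+\Delta_+),\qquad
\Delta_\pm=\frac{V_{J\pm2}-V_J}{2(2J+1)(2J+1\pm2)} .
\end{align*}

Suppose that the norm of the kernel in one channel is pointwise no larger than
the kernel, or a diagonal entry of the kernel, in a second channel. Using
$|\psi|$ as a trial function shows that the second channel is no heavier. It
suffices to verify such a comparison for each Gaussian. One then integrates over
$t\le T$ at fixed $\eps$ and lets $T\to\infty$. The limit is monotone because
each Gaussian contributes a nonnegative term to Eq.~(\ref{H}).

For a Gaussian, $V_L=4\pi e^{-t(k^2+q^2)}i_L(z)$, where $z=2tkq$ and $i_L>0$ is
a modified spherical Bessel function. Drop the common factor and put $v=i_J$.
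The recurrences $i_{J-1}=v'+(J+1)v/z$ and $i_{J+1}=v'-Jv/z$ reduce the kernels
to $K(J^-)=v'$, $K(J^+)=v'+2v/z$ for odd $J$, and
\begin{gather}
K_{11}=v-\frac{v'}{z}+\frac{jv}{2z^2}=\frac{v+v''}{2},\nonumber\\
K_{22}=v+\frac{v'}{z}+\frac{(j+2)v}{2z^2},\qquad
K_{12}=\frac{\sqrt{j(j-2)}\,v}{2z^2}.
\end{gather}
All of these are positive. We also need the Tur\'an inequality
$i_{L-1}i_{L+1}\le i_L^2$, valid for $z>0$ and $L\ge1$~\cite{TN}. Let $J\ge2$
be even.

First, Tur\'an's inequality at $L=J$ gives $(v'/v)^2\le1+j/z^2$. Hence
$v'\le v\,(1+j/2z^2)\le K_{22}$, and $J^{++}$ lies no higher than $J^{-+}$.

Second, let $r=i_{J+1}/i_J$. The relation $i_J-i_{J+2}=(2J+3)i_{J+1}/z$ and
Tur\'an's inequality at $L=J+1$ give
\[
1-r^2\le(2J+3)\,r/z\le J(1+r)^2/z ,
\]
where we used $4J\ge2J+3$. Dividing by $1+r$,
\[
K((J+1)^+)=v\,(1-Jr/z)\le v\,(r+J/z)=K(J^-).
\]
Thus $J^{-+}$ lies no higher than $(J+1)^{++}$.

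Third, for $J\ge4$ the norm of the matrix kernel is at most its largest row
sum, and
\[
K_{22}+K_{12}\le v+\frac{v'}{z}+\frac{(j+1)v}{z^2}
\le v+\frac{(J+1)v'}{z}+\frac{(J+1)^2v}{z^2}=K((J-1)^+).
\]
Thus $(J-1)^{++}$ lies no higher than $J^{++}$.

Lastly, $K(2^-)=\frac25i_1+\frac35i_3\le i_1=K(0^-)$, and the scalar is lowest
by Eq.~(\ref{main}) with $n=2$. This proves Eq.~(\ref{chain}).

\begin{table}[ht]
\centering
\caption{Lower bounds on $M_n/M$ from Eq.~(\ref{main}). The first two columns
of bounds and the last row hold for any $\eps_0$. The other entries assume
$\eps_0\ge0$.}
\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$N_c$ & $n=3$ & $n=4$, $C=-$ & $n=4$, $C=+$ & $n=5$ & $n\ge6$\\
\hline
2 & 3/2 & -- & 6/5 & 5/4 & 9/7\\
3 & 3/2 & 2 & 40/29 & 100/67 & 30/19\\
4 & 3/2 & 2 & 90/61 & 75/46 & 135/77\\
$\infty$ & 3/2 & 2 & 2 & 5/2 & $n/2$\\
\hline\hline
\end{tabular}
\end{table}

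\medskip
{\it Results and Conclusions.} Table~1 collects the bounds. They do not depend
on the potential, on $\omega$, or on the regulator. Since $\nu_n\le(n-2)/3$,
the factor $nc_n/2$ obtained from Eq.~(\ref{nu}) increases with $n$ and exceeds
one for $n>2$. For $\eps_0\ge0$ the two-gluon scalar is therefore the lightest
singlet excitation in the entire Fock space, at every $N_c$. Color van der
Waals forces cannot lower the gap of $H$, however many glueballs take part.
Within this Hamiltonian, that answers the question of Ref.~\cite{CL} without a
multipole or perturbative expansion.

For $SU(3)$ and $\eps_0\ge0$, the two-gluon equations give the complete
spectrum of $H$ below $1.37M$. Channels with no two-gluon state, such as
$1^{++}$ and $1^{-+}$, begin above this value, and all $C=-$ states lie above
$1.49M$. On the lattice the lightest $C=-$ glueball is at $1.78$ times the
scalar mass~\cite{AT,rev}.

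The bounds with $\nu_n=0$ need no condition on $\eps$, so they apply directly
to the renormalized computation of Ref.~\cite{SS}. With the value $M=1.98$ GeV
found there, all three-gluon states lie above $2.97$ GeV and all $C=-$
four-gluon states above $3.96$ GeV. No three-gluon state can therefore intrude
among the $0^{++}$, $0^{-+}$ and $2^{++}$ levels at $1.98$, $2.22$ and $2.42$
GeV. The variational three-gluon masses of Ref.~\cite{LBC}, obtained with a
Cornell potential, start at $3.9$ GeV, which suggests that the odd sectors do
not saturate the bound.

Equation~(\ref{chain}) shows that, for Cornell type potentials, a two-gluon
computation with $J\le4$ misses no level below the $4^{-+}$. The order of the
low spin levels has been attributed to the mean orbital angular momentum of the
helicity states~\cite{MBS}; here it follows exactly, and to all $J$. The seven
ground states of Ref.~\cite{SS} obey Eq.~(\ref{chain}), although we have not
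checked that the fitted potential used there is a superposition of Gaussians.
The lattice ground states up to the $4^{++}$ also obey it within
errors~\cite{AT,rev}. The one pair left unordered, $0^{-+}$ and $2^{++}$,
appears in opposite orders in Ref.~\cite{SS} and on the lattice.

Two limitations remain. Our results concern the number conserving Hamiltonian
of Eq.~(\ref{H}), not full Yang-Mills theory. They bound the energy
denominators of the Fock space expansion but not the matrix elements which mix
its sectors. Also, the condition $\eps_0\ge0$ does not survive the removal of
the regulator from a Coulomb tail. In that limit the sectors with $\nu_n>0$ are
governed by Eq.~(\ref{split}). This is a one-dimensional eigenvalue problem of
the same kind as the scalar glueball equation, and we have not evaluated it
numerically.

\end{document}
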